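\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newenvironment{case}{\begin{description}}{\end{description}}

\title{Dominating Triangulations with $9n/32+O(1)$ Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a plane triangulation on $n$ vertices can be dominated by at most $(9n+13)/32$ vertices. This lowers the constant $2/7$ of Christiansen, Rotenberg and Rutschmann to $9/32$. For $4$-connected triangulations we prove the bound $\lfloor (n+2)/4\rfloor$, which is within one vertex of the bound $\lfloor n/4\rfloor$ conjectured by Matheson and Tarjan. The conjecture for general triangulations remains open.

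The proof applies matching theory twice. We first match the vertices, and then pair up the matching edges so that a single vertex dominates each pair. The main technical step is to choose the first matching so that the second has no obstruction. Separating triangles are replaced by hyperedges, to which a theorem of Chv\'atal and McDiarmid and of Tuza applies.
\end{abstract}

\section{Introduction}

A vertex \emph{dominates} itself and its neighbours, and $\gamma(G)$ is the least number of vertices that dominate all of $G$. A \emph{triangulation} is a simple plane graph all of whose faces are triangles. Matheson and Tarjan~\cite{MT} proved $\gamma(G)\le n/3$ for triangulations on $n$ vertices. They gave infinitely many examples with $\gamma(G)=n/4$, and conjectured that $\gamma(G)\le n/4$ once $n$ is large.

Progress has come in two forms. One is to restrict the triangulation. King and Pelsmajer~\cite{KP} settled the case of maximum degree $6$, and Plummer, Ye and Zha~\cite{PYZ1,PYZ2} obtained the constant $5/16$ for $4$-connected and for Hamiltonian triangulations. The other is to run an induction in a larger class of graphs, removing vertices near the outer face. In this way \v{S}pacapan~\cite{S} reached $17n/53$, and Christiansen, Rotenberg and Rutschmann~\cite{CRR} reached $2n/7$. To our knowledge $2/7$ was the best constant known, even for $4$-connected triangulations. See Table~\ref{tab}.

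The authors of~\cite{CRR} also show that $3$-connected near-triangulations may need $3n/11-O(1)$ vertices. They suggest that the conjecture may therefore have to be attacked through $4$-connected triangulations and separating triangles. We take that route.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Reference & Triangulations & Bound, for large $n$\\
\midrule
Matheson and Tarjan~\cite{MT} & all & $n/3$\\
King and Pelsmajer~\cite{KP} & maximum degree $6$ & $n/4$\\
Plummer, Ye and Zha~\cite{PYZ1,PYZ2} & Hamiltonian & $5n/16$\\
\v{S}pacapan~\cite{S} & all & $17n/53$\\
Christiansen, Rotenberg and Rutschmann~\cite{CRR} & all & $2n/7$\\
\midrule
Theorem~\ref{thm:main} & all & $(9n+13)/32$\\
Theorem~\ref{thm:four} & $4$-connected & $(n+2)/4$\\
\bottomrule
\end{tabular}
\caption{Upper bounds on the domination number.}\label{tab}
\end{table}

\subsection{Contributions}

\begin{theorem}\label{thm:main}
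Every triangulation $G$ on $n$ vertices satisfies $\gamma(G)\le (9n+13)/32$.
\end{theorem}

\begin{theorem}\label{thm:four}
Every $4$-connected triangulation $G$ on $n$ vertices satisfies $\gamma(G)\le\lfloor (n+2)/4\rfloor$.
\end{theorem}

The first bound is smaller than $2n/7$ for all $n\ge 92$. The second equals the conjectured bound when $n\equiv 0,1\pmod 4$, and exceeds it by one otherwise. It is attained by the octahedron and by the pentagonal bipyramid. The proofs use neither a computer nor the theorem of~\cite{CRR}.

\subsection{Further related work}

Maximal outerplanar graphs on $n\ge4$ vertices, $t$ of which have degree $2$, satisfy $\gamma\le (n+t)/4$~\cite{CW,To}. Tokunaga's proof~\cite{To} works with pairs of triangles that share an edge, and so does ours. Francis, Illickan, Jose and Rajendraprasad~\cite{FIJR} bound $\gamma$ by $(n-\alpha)/2$ in triangulations with an independent set of size $\alpha$. Connected dominating sets in triangulations are studied in~\cite{BDHMO}.

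Three ideas below are borrowed. Replacing one side of a small cut by a standard object, whose type is found by attaching test objects, adapts the ``acts as'' method of~\cite{CRR}. Hitting hyperedges two at a time by means of a matching is familiar from work on transversals~\cite{CM}. The last step in the proof of Proposition~\ref{prop:good} follows the usual argument for directed $s$--$t$ numberings~\cite{CR}.

\section{Main Techniques}

We write $V$ for $V(G)$ and identify vertex sets with the subgraphs they induce. The \emph{apexes} of an edge are the third vertices of its two faces. A triangle is \emph{separating} if it has vertices on both sides. A triangulation with no separating triangle is $K_3$, $K_4$, or $4$-connected. Vertices not on the outer face are \emph{interior}.

\subsection{Matching twice}

Both ends of an edge $f$ are dominated by each vertex of the set $h(f)$ formed by $f$ and its two apexes. Given a matching $M$, join $f,g\in M$ if $h(f)\cap h(g)\ne\emptyset$. A matching in this second graph dominates four vertices for the price of one. We will see that the second matching is large enough if every nonempty subset of $M$ has two apexes outside itself. Not every $M$ has this property, but in a $4$-connected triangulation we can always find one that does.

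\subsection{Demands and the penalty function}

To remove separating triangles we need a more general problem.

\begin{definition}[Instance]
An \emph{instance} $I=(G,\mathcal D)$ is a triangulation $G$ on $n\ge3$ vertices with a family $\mathcal D$ of \emph{demands}. Each demand is a vertex, an edge or a face of $G$, viewed as a set of vertices. A \emph{solution} is a vertex set that meets every demand and dominates every interior vertex. Let $\tau(I)$ be the least size of a solution, and put
\[
\Phi(I)=n+\frac{n-3}{8}+\sum_{e\in\mathcal D}\bigl(4-|e|\bigr).
\]
\end{definition}

So an outer vertex has weight $1$, an interior vertex has weight $9/8$, and a demand $e$ has weight $4-|e|$. The extra eighth pays for parity: after the demands are taken care of, the remaining vertices need not have a perfect matching.

\section{A sketch of the full proof}

We prove Theorem~\ref{thm:main} in the following form.

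\begin{theorem}\label{thm:precise}
If the outer face is not a demand of the instance $I$, then $4\tau(I)\le\Phi(I)$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, take one outer edge as the only demand. Every solution then dominates $G$, so $4\gamma(G)\le n+(n-3)/8+2$.

The steps are as follows.
\begin{enumerate}
\item In a $4$-connected triangulation, find a suitable first matching (Proposition~\ref{prop:good}).
\item Deduce that a vertex set with a perfect matching can be dominated at the rate $1/4$, given help from a few of its neighbours (Lemma~\ref{lem:pairs}). This gives Theorem~\ref{thm:four}.
\item Treat instances without separating triangles, using the Gallai--Edmonds decomposition and a bound on transversals (Proposition~\ref{prop:core}).
\item Replace the interior of an innermost separating triangle by a demand. This works unless the triangle and its interior form an octahedron.
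\item Remove the octahedra, by contracting an edge or by forcing a vertex.
\end{enumerate}

\section{Setting up}

\subsection{Toolbox: Planarity}

\begin{lemma}[Counting]\label{lem:count}
Consider a simple bipartite planar graph with $s$ vertices on one side. If the other side has $c\ge1$ vertices of degree at least $4$, then $c\le s-2$. If it has a further vertex of degree at least $3$, then $c\le s-3$.
\end{lemma}
\begin{proof}
Euler's formula gives $4c\le2(c+s)-4$ and $4c+3\le2(c+1+s)-4$, respectively.
\end{proof}

We apply this after contracting the components of $G-S$, for some set $S$. If $G$ is $4$-connected and there are at least two components, each has at least four neighbours in $S$. If $S$ contains a face, the further vertex can be placed in that face.

\begin{lemma}[Interfaces]\label{lem:interface}
Let $Z$ and $T$ be disjoint connected vertex sets in a triangulation $G$, where $T$ may be empty. Let $J$ be a component of $G-Z-T$. Any two neighbours of $J$ in $Z$ are joined by a path in $Z$ each of whose edges has an apex in $J$.
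\end{lemma}
\begin{proof}
Let $D$ be the component of $G-J$ containing $Z$. Both $D$ and $V\setminus D$ are connected, so the edges between them form a cycle in the dual graph. Each of these edges joins $J$ to $Z\cup T$. Those that end in $Z$ are consecutive on the cycle, since otherwise a path in $Z$ would cross a path in $T$. Two consecutive edges lie on a common face. Hence their ends in $D$ are equal, or are joined by an edge with an apex in $J$.
\end{proof}

\subsection{Toolbox: Perfect matchings}

A vertex set $R$ is \emph{matchable} if it has a perfect matching, and an edge of $R$ is \emph{allowed} if it lies in one. The components of the graph of allowed edges are the \emph{elementary components} of $R$. If there is only one, $R$ is \emph{elementary}. A graph is \emph{factor-critical} if deleting any one vertex leaves a matchable graph. We use two classical theorems; see~\cite[Sections 3.2 and 5.2]{LP}.

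\begin{description}
\item[Gallai--Edmonds.] Every graph $H$ has a vertex set $A$ such that the odd components of $H-A$ are factor-critical, the even components are matchable, and every nonempty $A'\subseteq A$ is adjacent to more than $|A'|$ odd components.
\item[Kotzig--Lov\'asz.] In an elementary graph $Z$, call $u$ and $v$ \emph{equivalent} if $u=v$ or $Z-u-v$ is not matchable. This is an equivalence relation. For every class $X$, the graph $Z-X$ has exactly $|X|$ components, all odd.
\end{description}

An edge of $Z$ is allowed exactly when its ends are inequivalent. From here to the end of Section~\ref{sec:pairs}, $G$ is a $4$-connected triangulation.

\begin{definition}[Seeing]
A matchable set $R\subseteq V$ \emph{sees} a vertex $w\notin R$ if $w$ is an apex of an allowed edge of $R$.
\end{definition}

\begin{lemma}\label{lem:blocked}
Let $Z$ be elementary, and let $T\subseteq V\setminus Z$ be a connected set containing all vertices seen by $Z$. Let $J$ be a component of $G-Z-T$. Then there is a nonempty $X\subseteq Z$ such that $J$ is a component of $G-T-X$, and $Z-X$ has $|X|$ odd components that lie in $|X|$ distinct further components of $G-T-X$.
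\end{lemma}
\begin{proof}
Let $J'$ be any component of $G-Z-T$. An edge of $Z$ with an apex in $J'$ is not allowed. By Lemma~\ref{lem:interface}, the neighbours of $J'$ in $Z$ therefore form a connected subset of one equivalence class. Let $X$ be a class containing the neighbours of $J$ in $Z$. Every $J'$ is then adjacent to at most one component of $Z-X$, and $J$ is adjacent to none.
\end{proof}

\begin{lemma}\label{lem:sees}
Let $Z$ be elementary.
\begin{enumerate}
\item[(a)] If $|V\setminus Z|\ge3$, the vertices seen by $Z$ are not all contained in one vertex or one edge.
\item[(b)] Let $R\supsetneq Z$ be elementary with $R\setminus Z$ matchable, and let $T\subseteq V\setminus R$ be connected. Then $Z$ sees a vertex outside $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise Lemma~\ref{lem:blocked} applies with $|T|\le2$. Then $G-T-X$ has at least $|X|+1\ge2$ components, while Lemma~\ref{lem:count} allows at most $|X|$.

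(b) Otherwise apply Lemma~\ref{lem:blocked} with a component $J$ that meets $R$. Each component of $G-Z-T$ contains an even number of vertices of $R$. So each of the $|X|$ further components of $G-T-X$ contains an odd number. Every perfect matching of $R$ must match all of $X$ into these components. Thus no allowed edge of $R$ leaves $J\cap R$, although $R$ is elementary.
\end{proof}

\begin{lemma}\label{lem:order}
The elementary components of a matchable set can be ordered so that none sees a vertex of a later one.
\end{lemma}
\begin{proof}
Otherwise there are distinct components $Z_1,\dots,Z_k$, with $k\ge2$ and indices modulo $k$, such that an allowed edge of $Z_i$ has an apex $x_{i+1}\in Z_{i+1}$. The ends of this edge are inequivalent in $Z_i$. So one of them, say $u_i$, is inequivalent to $x_i$. Perfect matchings of the sets $Z_i-x_i-u_i$ and of the other components, together with the edges $u_ix_{i+1}$, form a perfect matching. It contains an edge between two elementary components, a contradiction.
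\end{proof}

\subsection{Good matchings}

Let $R$ be matchable with $|V\setminus R|\ge3$, and let $V\setminus R$ be partitioned into connected sets, called \emph{regions}. Given a perfect matching $M$ of $R$, the \emph{cells} are the regions and the edges of $M$. An edge of $M$ \emph{points to} the cells that contain its apexes. It \emph{reaches} the cells that can be reached from it in the resulting digraph.

\begin{definition}[Good matching]
$M$ is \emph{good} if the edges of every nonempty $C\subseteq M$ together point to at least two cells that are not in $C$.
\end{definition}

In a good matching every edge reaches at least two regions. To see this, let $C$ consist of the edge and all edges that it reaches.

\begin{proposition}\label{prop:good}
Suppose that for each elementary component of $R$, the vertices it sees are not all in one region. Then $R$ has a good perfect matching.
\end{proposition}
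\begin{proof}
We use induction on $|R|$.

Suppose that $R$ is not elementary, and match its elementary components in the order of Lemma~\ref{lem:order}. For each one, take as regions the old regions, the edges already chosen, and the single vertices of later components. Induction applies by the hypothesis and Lemma~\ref{lem:sees}(a). Given a nonempty set $C$ of chosen edges, its part in the earliest component that it meets points to two cells outside $C$. So the matching is good.

Now let $R$ be elementary. The case $|R|=2$ is the hypothesis, so let $|R|\ge4$. Call a region \emph{visible} if $R$ sees one of its vertices. There are at least two visible regions. Merging an invisible region into an adjacent visible one preserves the hypothesis and strengthens the conclusion. So we assume that no invisible region is adjacent to a visible one. Lemma~\ref{lem:sees} and induction give the following.
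\begin{quote}
$(*)$ Let $U$ be a nonempty proper subset of a perfect matching of $R$. Partition $V\setminus V(U)$ in any way into old regions, edges and single vertices. Then $V(U)$ has a perfect matching that is good when these parts are taken as regions.
\end{quote}

\paragraph{The goal.} It suffices to find a region $T$ and an allowed edge $f$ with an apex in $T$ such that
\begin{equation}\label{eq:goal}
\text{every elementary component of $R-f$ sees a vertex outside $T\cup f$.}
\end{equation}
Indeed, make $T\cup f$ a region. By~\eqref{eq:goal} and Lemma~\ref{lem:sees}(b), induction gives a good matching of $R-f$. Add $f$ to it, and consider a nonempty set $C$ of its edges. If $f\notin C$, then $C$ still points to two cells outside $C$. If $C=\{f\}$, then the second apex of $f$ is not in $T$, by Lemma~\ref{lem:sees}(b). Otherwise $f$ points to $T$, and $C\setminus\{f\}$ points to a cell outside $C$ other than $T$.

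A \emph{cut for $T$} is a set $Q\subseteq R$ with $|Q|\le2$ such that $G-T-Q$ is disconnected. Suppose that $Q$ is an inclusion-minimal cut. Each $x\in Q$ is adjacent to every component of $G-T-Q$. The cycle of neighbours of $x$ therefore has two vertices in $T\cup Q$, so $x$ is adjacent to $T$. Moreover, if $|Q|=2$ then $Q$ is an edge. This follows from Lemma~\ref{lem:interface}, with $J$ one component and $Z$ the union of $Q$ and another component.

\paragraph{Case 1: some visible region $T$ has no cut.} Let $f$ be any allowed edge with an apex in $T$, and suppose that~\eqref{eq:goal} fails for a component $Z$. There is a second region, so Lemma~\ref{lem:blocked} applies to $Z$ and $T\cup f$. It gives a nonempty $X\subseteq Z$ such that $G-T-f-X$ has at least $|X|+1$ components. As $T$ has no cut, each has at least three neighbours in $f\cup X$. It has at least four if it is not adjacent to $T$. Contract $T$, and put a further vertex in the face formed by $f$ and its apex in $T$. Lemma~\ref{lem:count}, with $s=|X|+3$, allows only $|X|$ components. This is a contradiction.

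\paragraph{Case 2: every visible region has a cut.} Choose a visible region $T$, a minimal cut $Q$ for $T$, and a component $D$ of $G-T-Q$, so that $|D|$ is as small as possible.

We claim that $D$ contains no visible region. Suppose that $T'\subseteq D$ is one. Let $Q'$ be a minimal cut for $T'$, and let $D'$ be a component of $G-T'-Q'$ that does not contain $T$. Then $D'$ avoids $Q$, since every vertex of $Q$ is adjacent to $T$. Also $D'$ is adjacent to $T'$, by the connectivity of $G$. Hence $D'\subseteq D\setminus T'$, contrary to the choice of $D$. This proves the claim. Since $D$ is adjacent to $T$ and no invisible region is, $D$ meets $R$.

An \emph{escape} from a matching edge is a directed path to a region other than $T$. A perfect matching of $R$ is \emph{escaping} if each of its edges has an escape. We reach~\eqref{eq:goal} in three steps.

\medskip\noindent\emph{Step 1: there is an escaping matching.} Take a perfect matching in which some edge points to a region other than $T$. Let $U$ be the set of its edges with no escape. If $U\neq\emptyset$, replace $U$ using $(*)$, where the parts are the regions and the other matching edges. Every new edge reaches a part other than $T$, and hence has an escape.

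\medskip\noindent\emph{Step 2: some escaping matching has an edge that points to $T$.} Let $M$ be escaping. Let $U$ consist of its edges that meet $D$, and put $Q_0=Q\setminus V(U)$. An allowed edge that meets $D$ has its ends in $(D\cap R)\cup Q$ and its apexes in $(D\cap R)\cup Q\cup T$, because $D$ contains no visible region. So every escape from $U$ leaves $U$ through an edge that meets $Q_0$. In particular $Q_0\ne\emptyset$, and hence every edge within $V(U)$ meets $D$.

The edges of $M$ that meet $Q_0$ have escapes that avoid $U$. If there is only one such edge, take a shortest escape from it. If there are two, then $V(U)\subseteq D$ and $Q\notin M$. In that case no edge outside $U$ points into $U$, since both of its ends would lie in $Q$.

Replace $U$ using $(*)$, with $Q_0$ as one of the parts. The only parts that the new edges can point to are $T$ and $Q_0$, so each new edge reaches both. Thus some new edge points to $T$. The new matching is escaping, since an old escape that enters $V(U)$ can be continued through $Q_0$.

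\medskip\noindent\emph{Step 3: choosing $f$.} Among all escaping matchings $M$ and all $f\in M$ that point to $T$, minimise the size of
\[
U(f)=\{g\in M\setminus\{f\}:\text{ every escape from $g$ passes through $f$}\}.
\]
Suppose that $U=U(f)$ is nonempty. Every edge outside $U$, including $f$, has an escape that avoids $U$. Replace $U$ using $(*)$, where the parts are the regions and the other edges of $M$. As in Step~1, the result is escaping. Some new edge $f'$ points to a part other than $f$. If this part is $T$, then $U(f')$ consists of new edges other than $f'$. Otherwise $f'$ has an escape that avoids $f$, and the new set $U(f)$ consists of new edges other than $f'$. Both outcomes contradict minimality.

So $U(f)=\emptyset$. In each elementary component of $R-f$, take an edge of $M$ and follow an escape that avoids $f$. The first step that leaves the component shows that~\eqref{eq:goal} holds.
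\end{proof}

\subsection{The second matching}\label{sec:pairs}

\begin{lemma}\label{lem:pairs}
Let $R$ be matchable with $|V\setminus R|\ge3$. For some $d\ge0$ there are $d$ disjoint pairs of neighbours of $R$ in $V\setminus R$ with the following property. Every vertex set that meets all $d$ pairs can be made to dominate $R$ by adding at most $(|R|-2d)/4$ vertices.
\end{lemma}
\begin{proof}
Take single vertices as regions. By Lemma~\ref{lem:sees}(a) and Proposition~\ref{prop:good}, $R$ has a good perfect matching $M$. Let $\Gamma$ be the graph on $M$ in which $f$ and $g$ are adjacent if $h(f)\cap h(g)\neq\emptyset$. To avoid confusion we call its vertices \emph{nodes}. Let $X\subseteq M$ be the set given by the Gallai--Edmonds theorem for $\Gamma$.

For each odd component $C$ of $\Gamma-X$, choose two distinct apexes of its nodes outside $V(C)$, and call them the \emph{ports} of $C$. They exist because $M$ is good. Different components are not adjacent in $\Gamma$. So they have no port in common, and every port lies outside $R$ or on a node of $X$.

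Form a bipartite multigraph $\Lambda$ on the odd components and $X$, by joining $C$ to $g\in X$ once for each port of $C$ on $g$. Its maximum degree is at most $2$, and each of its edges reflects an adjacency in $\Gamma$. A \emph{chain} is a component of $\Lambda$ that is a path, possibly trivial, beginning and ending with an odd component. A chain has exactly two ports outside $R$. In every other component of $\Lambda$, the odd components can be matched to distinct nodes of $X$.

Choose a minimal family $\mathcal F$ of chains such that the odd components outside $\mathcal F$ can be matched to distinct $\Gamma$-adjacent nodes of $X$ outside $\mathcal F$. We claim that this matching covers all nodes of $X$ outside $\mathcal F$. Otherwise, let $X'\subseteq X$ be the set reachable from one uncovered node by alternating paths outside $\mathcal F$. It is adjacent to only $|X'|-1$ odd components outside $\mathcal F$. By the Gallai--Edmonds theorem, some $g\in X'$ is adjacent to an odd component $C$ in a chain of $\mathcal F$. Shift the matching along the alternating path so that $g$ is uncovered. Match $g$ to $C$, and match the rest of that chain along the chain. This removes a chain from $\mathcal F$, a contradiction.

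The odd components are factor-critical and the even ones are matchable. So the nodes outside $\mathcal F$ have a perfect matching in $\Gamma$. Let $d=|\mathcal F|$, and take as pairs the two ports outside $R$ of each chain in $\mathcal F$. Either of these ports dominates a node in an end component of its chain, and the other nodes of the chain then have a perfect matching in $\Gamma$. For each of the $(|M|-d)/2$ matched couples $f,g$, add a vertex of $h(f)\cap h(g)$.
\end{proof}

\subsection{Toolbox: Hypergraphs with clauses}

Chv\'atal and McDiarmid~\cite{CM} and Tuza~\cite{Tu} proved that in a $3$-uniform hypergraph with $N$ vertices and $m$ hyperedges, some set of at most $(N+m)/4$ vertices meets all hyperedges. We need an extension.

\begin{definition}[System]
A \emph{system} consists of a finite set of elements, of \emph{hyperedges} with one, two or three elements, and of \emph{clauses}. Each triple is labelled \emph{light} or \emph{heavy}. A clause $(p,Y)$ has a \emph{head} $p$ and a \emph{tail} $Y$ of at least two other elements. A set $S$ \emph{satisfies} the clause if it contains $p$ and meets $Y$. The \emph{cost} of $S$ is $|S|$ plus the number of clauses that it does not satisfy. The \emph{weight} of the system is the sum of the following weights.
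\begin{center}
\begin{tabular}{cccccc}
\toprule
element & singleton & pair & light triple & heavy triple & clause\\
\midrule
$1$ & $3$ & $2$ & $1$ & $3/2$ & $7/2$\\
\bottomrule
\end{tabular}
\end{center}
\end{definition}

\begin{lemma}\label{lem:system}
Consider a system of weight $w$ in which no light triple equals $\{p\}\cup Y$ for a clause $(p,Y)$. Some set of cost at most $w/4$ meets all its hyperedges.
\end{lemma}
\begin{proof}
If there are no clauses, pad each hyperedge to size three with new elements and apply the theorem above. A chosen new element can be exchanged for an old element of its hyperedge.

Otherwise we use induction on the number of elements. None of the steps below creates a clause or a light triple. To \emph{pick} $p$ is to put it into $S$ and do the following. Delete $p$ and all hyperedges containing it. Replace each clause with head $p$ by a pair from its tail, and each clause $(q,Y)$ with $p\in Y$ by the singleton $\{q\}$. These two replacements save weight $3/2$ and $1/2$, respectively.

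If some pick saves weight at least $4$, we are done. So we may assume that the head of any clause is the head of no other clause, and that it lies in no hyperedge or in exactly one, which is a light triple.

Suppose that every head lies in a tail. Then there is a cyclic sequence of clauses in which each head lies in the tail of the next clause. Their heads together satisfy all of them. Delete these clauses and pick their heads. This saves at least $9/2$ per pick, and we are done.

So there is a clause $(p,Y)$ whose head lies in no other clause. If $p$ is in no hyperedge, delete $p$ and the clause. This saves $9/2$ and costs $1$. Otherwise $p$ is in one light triple $e$, and $(Y\cup e)\setminus\{p\}$ has at least three elements by hypothesis. Replace $p$, $e$ and the clause by a heavy triple of these elements. This saves $4$. If the set found by induction meets $Y$, add $p$ to it. If not, it meets $e$, and we leave the clause unsatisfied. Either way the cost grows by $1$.
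\end{proof}

\subsection{Toolbox: Ten vertices}

\begin{lemma}\label{lem:ten}
In a $4$-connected triangulation on ten vertices, the interior vertices can be dominated by an outer vertex and one further vertex.
\end{lemma}
\begin{proof}
Let $a,b,c$ be the outer vertices, with $\deg a\ge\deg b\ge\deg c$. The vertices on one side of a chordless cycle of a triangulation form a connected set. So if $\deg a\ge6$, the at most three vertices not dominated by $a$ are connected, and one vertex dominates them.

Otherwise the interior neighbours of $a,b,c$ form a cycle $C$ of length $\deg a+\deg b+\deg c-9$. It passes through the inner apexes $x,y,z$ of $ca,ab,bc$. Let $O$ be the set of vertices inside $C$. Since $C$ is not a separating triangle, the degrees of $a,b,c$ are one of the following.

\begin{case}
\item[$5,5,5$.] The only vertex of $O$ has four neighbours on the hexagon $C$. By symmetry one of them is $z$. Take $a$ and $z$.
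\item[$5,5,4$.] Write $C=xa'yb'z$. The two vertices of $O$ are adjacent, as otherwise they would have three common neighbours on $C$. There is at most one chord inside $C$, since two would split it into faces. So one of the disjoint edges $b'z$ and $xa'$ has an apex in $O$. Take this apex together with $a$ or $b$, respectively.
\item[$5,4,4$.] Now $C$ is a chordless $4$-cycle and $O$ is connected. We take $a$, and need one vertex that dominates $O\cup\{z\}$. If $O$ is a triangle, take a neighbour of $z$ in $O$. If $O$ is a path, Euler's formula gives eight edges between $O$ and $C$, so all three vertices of $O$ have degree $4$. The two neighbours on $C$ of the middle vertex are then adjacent to all of $O$, and one of them dominates $z$.\qedhere
\end{case}
\end{proof}

\section{The Proof}

\subsection{Four-connected triangulations}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $\Delta$ be a face if $n$ is odd, and the union of two faces that share an edge if $n$ is even. Then $R=V\setminus\Delta$ has even size. For $X\subseteq R$, Lemma~\ref{lem:count} shows that $R-X$ has at most $|X|+1$ components. By parity, at most $|X|$ of them are odd. So $R$ is matchable by Tutte's theorem, and Lemma~\ref{lem:pairs} gives $d$ disjoint pairs in $\Delta$.

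If $n$ is odd, then $d\le1$, and one vertex of $\Delta$ dominates $\Delta$ and meets all pairs. Hence $\gamma(G)\le1+(n-3)/4$.

If $n$ is even, take an end of the shared edge, and one vertex from each pair that does not contain it. These vertices dominate $\Delta$. Their number is $1$ if $d=0$, and at most $2$ if $d\in\{1,2\}$. Hence $\gamma(G)$ is at most $1+(n-4)/4$ or $2+(n-6)/4$.
\end{proof}

\subsection{No separating triangles}

In the next statement the outer face may be a demand. We will need this in Section~\ref{sec:inner}.

\begin{proposition}\label{prop:core}
Let $I=(G,\mathcal D)$ be an instance without separating triangles. Then $4\tau(I)\le\Phi(I)$, unless $G$ is the octahedron, the outer face is a demand, and no demand contains an interior vertex.
\end{proposition}

Let $W$ be the set of interior vertices whose closed neighbourhood contains no demand. A set that meets all demands dominates all interior vertices outside $W$.

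Suppose first that $W$ is the whole interior and $|W|\in\{3,7\}$. Then the only possible demand is the outer face. If $|W|=3$, then $G$ is the octahedron, and we have either the stated exception or $\tau(I)=1$. If $|W|=7$, then $\tau(I)\le2$ by Lemma~\ref{lem:ten}, while $\Phi(I)\ge10$. We exclude these two cases from now on.

Let $A\subseteq W$ be the set given by the Gallai--Edmonds theorem for the graph induced by $W$. Put $P=(V\setminus W)\cup A$. By a \emph{piece} we mean a component of $G-P=W-A$. If some piece has more than one vertex, then $G$ is $4$-connected.

By Hall's theorem we can assign the vertices of $A$ to distinct adjacent odd pieces. Each vertex of $A$ is adjacent to at least two pieces. For an odd piece $K$, let $a=a(K)$ be the vertex assigned to it. If there is none, let $a$ be a neighbour of $K$ in the component of $G-K$ that contains the outer face. In both cases $a\in P$, and $a$ has a neighbour outside $K$.

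We build a system. It starts with the elements $P$ and the demands as hyperedges, all triples being light. Each piece $K$ then adds to the system, and may \emph{reserve} some vertices that will be chosen afterwards. Together these will dominate $K$ and the vertex assigned to $K$, if any. The \emph{penalty} of $K$ is the weight it adds, plus four times the number of vertices it reserves.

\subsubsection{Even pieces}
\begin{case}
\item[Construction] Apply Lemma~\ref{lem:pairs} to $K$. Add the $d$ pairs, which lie in $P$, and reserve $(|K|-2d)/4$ vertices.
\item[Penalty] $|K|$.
\end{case}

\subsubsection{Single vertices}
\begin{case}
\item[Construction] Let $K=\{w\}$. Add the light triple formed by $a$ and the two apexes of $wa$.
\item[Domination] Each vertex of the triple dominates $w$ and $a$.
\item[Penalty] $1=|K|$.
\end{case}

\subsubsection{Triangles}
Let $K=\{x,y,z\}$. This is a face, and $G$ is not the octahedron. A vertex outside $K$ has at most two neighbours in $K$. If it has two, it is the apex of the edge between them.
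\begin{case}
\item[Construction] We add one clause $(p,Y)$. If $a$ is adjacent only to $z$, let $p$ be the apex of $xy$ outside $K$, and let $Y$ consist of $a$ and the two apexes of $za$.

Otherwise we may assume that $a$ is adjacent to $x$ and $y$. Take $p=a$ and $Y=N(z)\setminus K$, except when this set $Y$ has size $2$ and contains a neighbour $c$ of $a$. In that case $c$ is an apex of $xz$, say, and $x$ and $z$ both have degree $4$. As $G$ is not the octahedron, $\deg y\ge5$. We then take $p=c$ and $Y=N(y)\setminus K$.
\item[Domination] The head together with any vertex of the tail dominates $K$ and $a$. If the clause is not satisfied, we choose a neighbour of $a$ in $K$. This is paid for in the cost.
\item[Penalty] $7/2=|K|+1/2$.
\end{case}
Note that in every case $|Y|\ge3$, or $p$ has no neighbour in $Y$.

\subsubsection{Five vertices, one of which dominates the piece}
\begin{case}
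\item[Construction] Reserve that vertex. If $a$ is assigned to $K$, the cycle of its neighbours meets two pieces, and so contains two vertices $t,t'\in P$. In that case add the heavy triple $\{a,t,t'\}$.
\item[Domination] Each vertex of the triple dominates $a$.
\item[Penalty] At most $11/2=|K|+1/2$.
\end{case}

\subsubsection{All other odd pieces}
\begin{case}
\item[Construction] Since $a$ has neighbours both in and outside $K$, there is a face $\{z,a,t\}$ with $z\in K$ and $t\in P$. Add $z$ as an element and this face as a light triple. The set $K-z$ is matchable, and we treat it like an even piece. Its pairs lie in $P\cup\{z\}$.
\item[Domination] Each vertex of the triple dominates $z$ and $a$.
\item[Penalty] $2+|K-z|=|K|+1$.
\end{case}

\subsubsection{Paying for the excess}

Every light triple induces a connected subgraph of $G$. By the note on triangles, none of them equals $\{p\}\cup Y$ for a clause. So Lemma~\ref{lem:system} applies, and yields
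\[
4\tau(I)\le n+\sum_{e\in\mathcal D}(4-|e|)+E,
\]
where $E$ is the sum, over all pieces $K$, of the penalty of $K$ minus $|K|$. It remains to show that $E\le(n-3)/8$. We may assume that $G$ is $4$-connected, as otherwise $E=0$. We will share out the interior vertices so that each piece with excess $1/2$ gets at least four, and each piece with excess $1$ gets at least eight.

Let $Q$ be a component of $P$ and let $J$ be a component of $G-Q$. Lemma~\ref{lem:interface}, applied to the two connected sets $J$ and $V\setminus J$, shows that the vertices of $J$ adjacent to $Q$ form a connected set. They therefore lie in one piece. It follows that adjacency between the components of $P$ and the pieces defines a tree. Root it at the component $Q_0$ that contains the outer face.

Suppose that $Q$ has $c$ children. We claim that $|Q|\ge c+3$, unless $Q=Q_0$ is just the outer face. If $c\ge1$, each component of $G-Q$ that contains a child has at least four neighbours in $Q$. Apply Lemma~\ref{lem:count}. The further vertex lies in the outer face if $Q=Q_0$, and otherwise comes from the component of $G-Q$ that contains the parent. If $c=0$ and $Q\ne Q_0$, then $Q$ is adjacent to only one piece, so it avoids $A$. Hence it contains a vertex whose closed neighbourhood contains a demand $e$. A face containing $e$ is disjoint from $W$, and so lies in $Q$. This proves the claim.

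Let each piece keep its own vertices. Let each $Q\neq Q_0$ give one vertex to each child and three to its parent. Let $Q_0$ give one interior vertex to each child, unless $Q_0$ is just the outer face, in which case it has a single child. Then a piece $K$ gets at least $|K|+3$ vertices if it has a child. It gets at least $|K|+1$ unless it is the whole interior. As we have excluded a whole interior of size $3$ or $7$, this is enough for every piece, except possibly one with five vertices and no dominating vertex.

Such a piece $K$ is factor-critical. By the odd ear decomposition of factor-critical graphs~\cite[Section 5.5]{LP}, it contains a $5$-cycle or two triangles that share exactly one vertex. The latter would give a dominating vertex. So $K$ is a $5$-cycle with chords and has maximum degree at most $3$. It therefore has a chordless cycle of length $4$ or $5$, and this cycle encloses a vertex. If all enclosed vertices were in $K$, there would be just one, and it would dominate $K$. So $K$ separates some vertex from the outer face. Hence $K$ has a child and gets at least eight vertices. This proves Proposition~\ref{prop:core}.\qed

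\paragraph{Conclusion} From now on, let $I=(G,\mathcal D)$ be a counterexample to Theorem~\ref{thm:precise} with as few vertices as possible. By Proposition~\ref{prop:core}, $G$ has a separating triangle.

\subsection{Innermost separating triangles}\label{sec:inner}

Call a separating triangle \emph{octahedral} if it forms an octahedron with the vertices inside it, and none of those three vertices lies in a demand. Suppose that $\Delta$ is a separating triangle that is not octahedral and has no other separating triangle inside it.

Let $I_\Delta$ be the instance formed by $\Delta$, its interior, and the demands that contain a vertex of its interior. Put $k=\tau(I_\Delta)$ and $\omega=\Phi(I_\Delta)-3$. Let $B$ be the set of vertices of $\Delta$ that lie in some minimum solution of $I_\Delta$. We claim that
\begin{equation}\label{eq:omega}
\omega\ge4k-|B|.
\end{equation}
If $B=\Delta$, this is Proposition~\ref{prop:core} for $I_\Delta$. Otherwise add the demand $\Delta\setminus B$ to $I_\Delta$. The optimum rises to at least $k+1$, and $\Phi$ rises by $1+|B|$. Proposition~\ref{prop:core} applies because $\Delta$ is not octahedral. It gives $4(k+1)\le\omega+3+1+|B|$, which is~\eqref{eq:omega}.

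\begin{case}
\item[Construction] Delete the interior of $\Delta$ and the demands of $I_\Delta$. If $B\ne\emptyset$, add the demand $B$.
\item[Domination] Extend a solution of the new instance by a minimum solution of $I_\Delta$. This adds at most $k$ vertices. If $B\neq\emptyset$, we can choose the two solutions to share a vertex of $B$, and add at most $k-1$.
\item[Penalty] By~\eqref{eq:omega}, $\Phi$ drops by at least $4k$ if $B=\emptyset$. Otherwise it drops by $\omega-(4-|B|)\ge4(k-1)$.
\end{case}
The new instance has fewer vertices, so $I$ is not a counterexample.

\paragraph{Conclusion} Every innermost separating triangle is octahedral.

\subsection{Octahedra}

Among the outer face and the separating triangles, choose a triangle $\Delta_0$ that has another separating triangle inside it and, subject to this, has minimal interior. All separating triangles inside $\Delta_0$ are innermost, and hence octahedral. Let $abc$ be one of them. It shares at most one edge with $\Delta_0$, so we may assume that neither $ca$ nor $cb$ is an edge of $\Delta_0$. Every triangle that contains $ca$ or $cb$ then lies inside $\Delta_0$, and is an inner face or octahedral.

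We use two properties of an octahedral triangle. Any two of its corners dominate its interior. Also, for any two corners, some vertex inside it dominates both of them and the whole interior.

\subsubsection{A contractible edge}
Suppose that one of $ca$ and $cb$, say $ca$, lies in no demand and in no octahedral triangle other than $abc$.
\begin{case}
\item[Construction] Delete the interior of $abc$. Now $ca$ lies in exactly two triangles, both inner faces. Contract it to a vertex $m$ and remove the parallel edges. The result is a triangulation, and every demand becomes a vertex, an edge or an inner face of the same size.
\item[Domination] If a solution contains $m$, replace $m$ by $a$ and $c$. Otherwise add the vertex inside $abc$ that is adjacent to $a$ and $c$. Both give a solution of $I$ with one more vertex.
\item[Penalty] There are four fewer interior vertices, so $\Phi$ drops by at least $4$.
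\end{case}

\subsubsection{No contractible edge}
Otherwise each of $ca$ and $cb$ lies in a demand or in another octahedral triangle. These two objects are distinct, since $abc$ is not a face. With $abc$ itself, we have three objects that contain $c$.
\begin{case}
\item[Construction] Add the demand $\{c\}$. Delete those of the three objects that are demands. For each one that is an octahedral triangle, delete its interior and add its edge opposite $c$ as a demand.
\item[Domination] A solution of the new instance contains $c$, and a second corner of each of these triangles. So it is a solution of $I$.
\item[Penalty] The demand $\{c\}$ adds $3$ to $\Phi$. A deleted demand saves at least $1$, and an octahedral triangle saves $27/8-2\ge1$. So $\Phi$ does not increase.
\end{case}

\paragraph{Conclusion} In both cases the new instance has fewer vertices, so $I$ is not a counterexample. This proves Theorem~\ref{thm:precise}, and with it Theorem~\ref{thm:main}.\qed

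\section{What remains}

We have not proved the conjecture of Matheson and Tarjan for general triangulations. The term $(n-3)/8$ is needed only for the odd pieces with more than one vertex in Proposition~\ref{prop:core}. The reductions for separating triangles work equally well when interior vertices have weight $1$. So if Proposition~\ref{prop:core} holds without that term, every triangulation satisfies $\gamma(G)\le(n+2)/4$. We do not know whether it does.

\begin{thebibliography}{99}

\bibitem{BDHMO} P.~Bose, V.~Dujmovi\'c, H.~Houdrouge, P.~Morin and S.~Odak. Connected dominating sets in triangulations. In \emph{ICALP 2026}, LIPIcs 374, article 41, 2026.

\bibitem{CW} C.~N. Campos and Y.~Wakabayashi. On dominating sets of maximal outerplanar graphs. \emph{Discrete Appl. Math.}, 161(3):330--335, 2013.

\bibitem{CR} J.~Cheriyan and J.~H. Reif. Directed $s$-$t$ numberings, rubber bands, and testing digraph $k$-vertex connectivity. \emph{Combinatorica}, 14(4):435--451, 1994.

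\bibitem{CRR} A.~B.~G. Christiansen, E.~Rotenberg and D.~Rutschmann. Triangulations admit dominating sets of size $2n/7$. In \emph{SODA 2024}, pages 1194--1240. arXiv:2310.11254.

\bibitem{CM} V.~Chv\'atal and C.~McDiarmid. Small transversals in hypergraphs. \emph{Combinatorica}, 12(1):19--26, 1992.

\bibitem{FIJR} P.~Francis, A.~M. Illickan, L.~M. Jose and D.~Rajendraprasad. Face-hitting dominating sets in planar graphs. arXiv:2403.02808, 2024.

\bibitem{KP} E.~L.~C. King and M.~J. Pelsmajer. Dominating sets in plane triangulations. \emph{Discrete Math.}, 310(17--18):2221--2230, 2010.

\bibitem{LP} L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. North-Holland, 1986.

\bibitem{MT} L.~R. Matheson and R.~E. Tarjan. Dominating sets in planar graphs. \emph{European J. Combin.}, 17(6):565--568, 1996.

\bibitem{PYZ1} M.~D. Plummer, D.~Ye and X.~Zha. Dominating plane triangulations. \emph{Discrete Appl. Math.}, 211:175--182, 2016.

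\bibitem{PYZ2} M.~D. Plummer, D.~Ye and X.~Zha. Dominating maximal outerplane graphs and Hamiltonian plane triangulations. \emph{Discrete Appl. Math.}, 282:162--167, 2020.

\bibitem{S} S.~\v{S}pacapan. The domination number of plane triangulations. \emph{J. Combin. Theory Ser. B}, 143:42--64, 2020.

\bibitem{To} S.~Tokunaga. Dominating sets of maximal outerplanar graphs. \emph{Discrete Appl. Math.}, 161(18):3097--3099, 2013.

\bibitem{Tu} Zs.~Tuza. Covering all cliques of a graph. \emph{Discrete Math.}, 86:117--126, 1990.

\end{thebibliography}

\end{document}
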